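# RIGOROUS PHASE ORDERING KINETICS OF THE O(n) MODEL WITH BIASED INITIAL CONDITIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The zero-temperature Ginzburg–Landau dynamics of a non-conserved $O(n)$ order parameter is analysed in infinite volume, at finite $n$ and $d$, with no closure approximation. The random initial state has either a strong bias, or an arbitrary bias and a small amplitude. We prove that the system orders along the bias for all $n$ when $d\ge3$, and for the planar XY model. For vector fields we obtain the late-time magnetization, pair correlation function and autocorrelation function, which have the forms predicted by gaussian closure. Other predictions of the closure are shown to fail. The density of walls is $\exp(-t^{(d-1)/2+o(1)})$ rather than $\exp(-ct^{d/2})$, XY vortices obey the same lower bound, and an XY system in a weak opposing field need not saturate exponentially.

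## 1. INTRODUCTION

Most of what is known about ordering after a biased quench rests on approximations. Filipe, Bray and Puri (FBP) [1] extended the gaussian closure of Ohta, Jasnow and Kawasaki [2] to biased $O(n)$ systems. They found a defect density decaying as $\exp(-ct^{d/2})$. For vector fields they found that the magnetization saturates as $t^{-d/2}$ in zero field and exponentially in a field, as it does at $n=\infty$ [3].

The rigorous literature on random biased states concerns discrete symmetry. Fontes, Schonmann and Sidoravicius [4] proved that the zero-temperature Ising model orders from a strongly biased state. Morris [5] showed that the bias required tends to zero as $d\to\infty$, and Gheissari and Sly [6] treated positive temperatures in $d=2$. These proofs use monotonicity, which vector fields lack. For the scalar continuum equation, Hairer, Lê and Rosati [7] described the formation of walls from small random data. Rigorous vortex dynamics [8,9] deals with finitely many vortices. We know of no earlier proof that a system with continuous symmetry and a positive density of random defects orders.

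In this paper we give such a proof for the equation

$$\partial_t\phi=\nabla^2\phi+V\phi,\qquad V=1-|\phi|^2,\qquad \phi(t,x)\in\mathbb R^n,\quad x\in\mathbb R^d. \tag{1}$$

Fix a unit vector $\mathbf e$. Write $\phi_\parallel=\phi\cdot\mathbf e$, let $\phi_\perp$ be the transverse part, and let $\phi_2$ be one transverse component. On each cell $\Box_z=z+[0,1)^d$, $z\in\mathbb Z^d$, the initial field is $\alpha\zeta_z$. Here $0<\alpha\le1$, with $\alpha<1$ if $n=1$. The $\zeta_z$ are independent unit vectors with a smooth positive density $f(\zeta_\parallel)$ and mean $m\mathbf e$, $m>0$.

We assume that $d\ge3$, or that $d=2$ and $n\le2$. For $d\ge2$ this includes every case with singular defects ($n\le d$). With $\tau=\ln(1/\alpha)$, we also assume

$$m\ge m_0,\qquad\text{or}\qquad \tau\ge2\ \text{ and }\ m^2\tau^{d/2}\ge C_0\ln\tau , \tag{2}$$

where $m_0<1$ and $C_0$ depend only on $n$ and $d$. Any bias is therefore allowed if the amplitude is small enough. We prove four results.

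**(I) Ordering.** Let $\gamma=1/25$. For every $\beta$,

$$p(t):=\sup_z\Pr\Big(\sup_{\Box_z}|\phi(t)-\mathbf e|>t^{-\gamma}\Big)=O(t^{-\beta}). \tag{3}$$

Almost surely, $\phi\to\mathbf e$ locally uniformly.

**(II) Expectation values.** Let $n\ge2$ and $J=\langle(\zeta_2f'/f)^2\rangle$. There are finite constants $\sigma^2\ge1/J$ and $\mu$ such that, as all times tend to infinity,

$$1-|\langle\phi(t,x)\rangle|=\big[\tfrac12(n-1)\sigma^2+o(1)\big](8\pi t)^{-d/2}, \tag{4}$$

$$\langle\phi(t_1,x_1)\cdot\phi(t_2,x_2)\rangle_c=\frac{(n-1)\sigma^2\,e^{-|x_1-x_2|^2/4(t_1+t_2)}}{[4\pi(t_1+t_2)]^{d/2}}+o\big((t_1t_2)^{-d/4}\big), \tag{5}$$

$$\langle\phi(t,0)\cdot\zeta_0\rangle=m+\big[(n-1)(2^{d/2}\mu-\tfrac12m\sigma^2)+o(1)\big](8\pi t)^{-d/2}. \tag{6}$$

The subscript $c$ denotes the connected part. The finite-dimensional distributions of $L^{d/2}\phi_\perp(L^2t,Lx)$ become gaussian as $L\to\infty$. If $f\propto e^{b\zeta_\parallel}$, then $\mu=1/b$ exactly.

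**(III) Defects.** Let $\rho(t)$ be the mean volume fraction of defect cores, defined by $|\phi|\le\frac12$. Then

$$\begin{aligned}
\rho(t)&=\exp(-t^{(d-1)/2+o(1)}) &&(n=1),\\
\rho(t)&\ge\exp(-t^{(d-1)/2+o(1)}) &&(n=2),\\
\rho(t)&\le\exp(-t^{(d-2)/2-o(1)}) &&(d\ge3).
\end{aligned} \tag{7}$$

**(IV) Opposing field.** Let $n=2$ and add a term $-h\mathbf e$ to (1). In place of the assumptions on $f$ and $m$, let the initial angles have any symmetric distribution on $[-\pi/8,\pi/8]$. For small $h>0$ and large $t$, the cell average of $\langle\phi_\parallel\rangle$ exceeds its equilibrium value by at least $c/t$.

The proof is an induction over time scales, as in [4,6]. Monotonicity is replaced by an energy measured relative to a defect-free background. We divide out the background by a matrix version of the substitution of Lassoued and Mironescu [10]. Defects are then removed by Struwe's monotonicity formula [11] when $d\ge3$. When $d=2$ we use a localized form of the second-moment method of Bauman, Chen, Phillips and Sternberg [8]. The exponent $(d-1)/2$ also appears in the equilibrium droplet argument of Huse and Fisher [12], and for the planar Ising model in [4].

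Section 2 treats defect-free fields. Section 3 proves (I), and then considers scalar and vector systems in turn. Four deterministic estimates are proved in the Appendix.

## 2. Defect-Free Quenches

We write $P_t=e^{t\nabla^2}$, $u=1-\phi_\parallel$, and $\mathcal E(\phi)=\frac12|\nabla\phi|^2+\frac14(1-|\phi|^2)^2$. The ball of radius $r$ about the origin is $B(r)$. Constants $C,c$ depend only on $n$ and $d$, except in Sections 3.2–3.4, where they may also depend on the initial law and on fixed exponents.

All solutions of (1) that we consider satisfy $|\phi|\le1$. Their derivatives are bounded by constants one time unit after the start. The gradient is bounded at all times if the data are Lipschitz.

### 2.1 General estimates

The difference $\psi=\phi-\phi'$ of two solutions satisfies

$$\psi\cdot(V\phi-V'\phi')=\tfrac12(V+V')|\psi|^2-\tfrac12(V-V')^2 .$$

Kato's inequality gives

$$(\partial_t-\nabla^2)|\psi|\le\tfrac12(V+V')|\psi|,\qquad |\psi(t)|\le e^tP_t|\psi(0)|. \tag{8}$$

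If the data agree within distance $r$ of $x$, it follows that

$$|\psi(t,x)|\le Ce^{t-r^2/8t}. \tag{9}$$

For large $t$, the field on a cell is thus determined, up to an error $Ce^{-t}$, by the field within distance $5t$ at any one earlier time. We call this *locality*.

Suppose next that $|\phi_\perp|\le\delta\phi_\parallel$ and $\phi_\parallel\ge y_0>0$ everywhere initially. All components solve the same linear equation, so the first inequality persists. Then $\phi_\parallel$ dominates the solution of $\dot y=y-(1+\delta^2)y^3$. Solving this equation and using $|\phi-\mathbf e|^2\le2u$ gives

$$|\phi(t)-\mathbf e|^2\le\delta^2+y_0^{-2}e^{-2t}. \tag{10}$$

### 2.2 Fields close to the bias direction

Let $K_\eta=\{|\phi|\le1,\ u\le\eta\}$, with $\eta\le1/8$. On this set

$$2u=|\phi-\mathbf e|^2+V=|\phi_\perp|^2+u^2+V,\qquad u\le|\phi_\perp|^2+V. \tag{11}$$

Suppose that the data lie in $K_\eta$. Then $\phi_\parallel$ stays positive, and $(\partial_t-\nabla^2)u=-V\phi_\parallel$. Hence the solution stays in $K_\eta$, and

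$$u(t)\le P_tu(0),\qquad \int_0^tP_{t-s}V(s)\,ds\le2P_tu(0).$$

From $(\partial_t-\nabla^2)|\phi-\mathbf e|^2=-2|\nabla\phi|^2+2V(u-V)$ we then get

$$\int_0^tP_{t-s}|\nabla\phi(s)|^2\,ds\le2P_tu(0).$$

To make this bound pointwise, note that $(\partial_t-\nabla^2)|\nabla\phi|\le V|\nabla\phi|$. The function $1-4u\in[\frac12,1]$ is a supersolution for $\partial_t-\nabla^2-2V$. The Brownian average of $\exp(2\int V)$ is therefore at most 2. The Feynman–Kac formula and the Cauchy–Schwarz inequality now give $|\nabla\phi(t)|^2\le2P_{t-s}|\nabla\phi(s)|^2$. Averaging over $s$ yields $|\nabla\phi(t)|^2\le(4/t)P_tu(0)$.

Finally, $(\partial_t-\nabla^2)V\le2|\nabla\phi|^2-V$. Integrating from $t/2$ to $t$ gives $V(t)\le(2e^{-t/2}+16/t)P_tu(0)$. Altogether,

$$|\nabla\phi(t)|^2+V(t)\le\frac{22}{t}P_tu(0). \tag{12}$$

Also $V\le\min(2\eta,18\eta/t)\le20\eta/(1+t)$. For two solutions in $K_\eta$, (8) therefore improves to

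$$|\psi(t)|\le(1+t)^{20\eta}P_t|\psi(0)|. \tag{13}$$

### 2.3 The background field

Let $\nu\in[0,1]$ be a fixed smooth function of $|\phi-\mathbf e|/\eta$, equal to 1 below $\frac12$ and to 0 above 1. Define a map $\Pi$ from the unit ball to $K_\eta$ by

$$(\Pi\phi)_\perp=\nu\phi_\perp,\qquad(\Pi\phi)_\parallel=\sqrt{1-\nu^2(1-\phi_\parallel^2)}. \tag{14}$$

It fixes all points with $|\phi-\mathbf e|\le\eta/2$. Its Lipschitz constant is bounded independently of $\eta$, and $1-|\Pi\phi|^2=\nu^2V$.

The *background from time* $S\ge1$ is the solution $\bar\phi$ with $\bar\phi(S)=\Pi\phi(S)$. Bars will mark quantities associated with it. By symmetry, $\langle\bar\phi_\perp\rangle=0$.

By (8), changing one variable $\zeta_z$ changes $\bar\phi(S)$ by at most $k_z=C\min(1,e^SP_S1_{\Box_z})$. Both $\int k_z$ and $\sum_zk_z$ are at most $CS^d$. For $t\ge2S$, (13) bounds the resulting change of $\bar\phi(t,x)$ by numbers $c_z$ with

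$$\sum_z c_z\le CS^dt^{20\eta},\qquad \max_z c_z\le CS^dt^{20\eta-d/2}.$$

The bounded-differences inequality [13] gives

$$\Pr(|\bar\phi_\perp(t,x)|>\lambda)\le C\exp\big(-c\lambda^2S^{-2d}t^{d/2-40\eta}\big). \tag{15}$$

Combining this with (11) and (12), we find for $\eta\le10^{-3}$ and large $t\ge S^{20d}$ that

$$\Pr\Big(\sup_{\Box_z}|\bar\phi(t)-\mathbf e|>t^{-1/4}\Big)\le e^{-t^{1/4}}. \tag{16}$$

## 3. Off-Critical Quenches

### 3.1 Removal of defects

Here, as in Section 2.3, the $\zeta_z$ need not be identically distributed or have densities. We use only independence, symmetry under $\zeta_\perp\to-\zeta_\perp$, and $\langle\zeta_{z\parallel}\rangle\ge m$. This freedom will be needed in Section 3.4. The case $n=1$, $d=2$ is included by regarding the field as an XY field with real values.

**Relative energy**

Let $\phi$ and $\bar\phi$ be solutions, with $\bar\phi$ in $K_\eta$. Suppose that their data are $C$-Lipschitz and agree outside a bounded set. Let $\mathsf M(\bar\phi)$ be $|\bar\phi|$ times the rotation, in the plane of $\mathbf e$ and $\bar\phi$, that takes $\mathbf e$ to $\bar\phi/|\bar\phi|$. Counting time from the common start, put

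$$w=\mathsf M(\bar\phi)^{-1}\phi,\qquad H(t)=\int\mathcal E(w)+\frac1{4(1+t)}\int|w-\mathbf e|^2 .$$

Differentiating $\phi=\mathsf Mw$ gives

$$\mathcal E(\phi)\le C\mathcal E(w)+C(|\nabla\bar\phi|^2+\bar V). \tag{17}$$

The following statements are proved in the Appendix, for a sufficiently small $c$.

**(A)** If $\eta\ln(2+t)\le1$, then $H(t)\le CH(0)$.

**(B)** Let $d\ge3$, $t\ge2$, $\eta\ln(2+t)\le c$ and $H(0)\le ct^{d/2-1}$. Then
$$\mathcal E(\phi(t))\le4/t,\qquad \|\phi(t)-\bar\phi(t)\|_\infty^{d+2}\le Ct^{1-d/2}H(0).$$

**(C)** Let $d=n=2$. Suppose that the data agree outside at most 100 discs of radius $D\ge1$, whose centres are at least $4r$ apart. Suppose also that $\int\mathcal E(w(0))\le E_0$ with $E_0\ge1$, that $\eta\ln(2+r^2)\le1$, and that
$$E_0^5\,(D^2/r^2+\eta)\le c.$$
Then at some time $s\le r^2$ we have $\|\phi-\bar\phi\|_\infty\le10^{-4}$ and $\|\phi-\bar\phi\|_{L^2}\le r$.

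**Sparse defects**

Let $t$ be large, and let $S<t$ be a fixed positive power of $t$. Put the origin at the cell of interest. Define

$$U_S=\{x:|\phi(S,x)-\mathbf e|>2S^{-\gamma}\},$$

and take the background from time $S$ with $\eta=4S^{-\gamma}$. It agrees with $\phi(S)$ outside $U_S$, and $\eta\ln t\to0$.

If $U_S\cap B(t^d)$ cannot be covered by $N$ balls of radius $12S$, it contains $N$ points more than $12S$ apart. On the cell of each point, the approximation supplied by locality deviates from $\mathbf e$ by more than $\frac32S^{-\gamma}$. For given cells these events are independent, and each has probability at most $p(S)$. Hence

$$\Pr(\text{no such covering})\le\big(Ct^{d^2}p(S)\big)^N. \tag{18}$$

Suppose that the covering exists, with $NS=o(t^d)$, and let $5t\le R\le7t$. The components of $U_S$ that meet $B(R)$ then lie in $B(R+24NS)$, and hence in the $N$ balls. Let $\phi^\sharp$ be the solution that starts at time $S$ from $\phi(S)$ on these components and from $\Pi\phi(S)$ elsewhere. These data are Lipschitz, because $\phi=\Pi\phi$ on $\partial U_S$.

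By locality, $\phi^\sharp(t)$ is within $Ce^{-t}$ of $\phi(t)$ on $\Box_0$. For the pair $(\phi^\sharp,\bar\phi)$ at time $S$, the properties of $\Pi$ give $\mathcal E(w)\le C\mathcal E(\phi)$ on the retained components, and $w=\mathbf e$ elsewhere. In particular $H\le CNS^d$ at the start.

**Recursion for $d\ge3$**

Take $S=t^{1/(20d)}$ and $N=\lceil t^{1/10}\rceil$, so that $H\le Ct^{3/20}$. By (B), $|\phi^\sharp(t)-\bar\phi(t)|\le Ct^{-0.07}$. Together with (16) and (18), this gives

$$p(t)\le\big(Ct^{d^2}p(S)\big)^N+e^{-t^{1/4}}. \tag{19}$$

**Recursion for $d=2$**

Here we use two earlier times, $T=t^{1/40}$ and $S=T^{1/1000}$. The first controls the positions of the defects, and the second controls their energy. Assume that:

- $U_T\cap B(t^2)$ is covered by 100 discs of radius $12T$;
- $U_S\cap B(t^2)$ is covered by $\lceil S\rceil$ discs of radius $12S$;
- the background from time $S$ satisfies $|\bar\phi_\perp(T/2)|^2\le S^5/T$ on $B(7t)$.

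By (12) and (15), applied on a unit grid, the last condition fails with probability at most $Ct^2e^{-cS}$.

First construct $\phi^\sharp$ from time $S$, with $R=7t$. By (A), $\int\mathcal E(w)\le CS^3$ at time $T$. The third condition, with (11) and (12), gives $|\nabla\bar\phi|^2+\bar V\le CS^5/T^2$ on $B(6t)$ at that time. On this ball $\phi(T)-\phi^\sharp(T)$ is exponentially small in $t$, and so is its gradient, by interpolation. Since $U_T\cap B(6t)$ has area at most $CT^2$, (17) yields

$$\int_{U_T\cap B(6t)}\mathcal E(\phi(T))\le CS^5.$$

Now construct a new pair $(\phi^\sharp,\bar\phi)$ from time $T$, with $R=5t$. It has $\eta=4T^{-\gamma}$ and initial relative energy at most $E_0=CS^5$.

To separate the discs, put $\Lambda=T^\gamma$ and start with $D=12T$. Whenever two centres are closer than $4\Lambda D$, delete one of them and replace $D$ by $5\Lambda D$. This preserves the covering and stops after at most 99 steps. Then $r=\Lambda D\le CT^5$, and

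$$E_0^5(D^2/r^2+\eta)\le CT^{1/40-1/25}\to0.$$

By (C), at some time before $T+r^2$ both solutions lie in $K_{10^{-3}}$ and differ by at most $r$ in $L^2$. Then (13) gives $|\phi^\sharp(t)-\bar\phi(t)|\le Ct^{0.02-1/2}r\le t^{-1/4}$. Using (16), we obtain

$$p(t)\le\big(Ct^4p(T)\big)^{100}+\big(Ct^4p(S)\big)^{\lceil S\rceil}+Ct^2e^{-cS}. \tag{20}$$

**Induction**

Let $\kappa=\min\{1/(20d),1/40000\}$ and $\beta_0=2d^2/\kappa$. For each $\beta\ge\beta_0$ and all $t\ge t_0(\beta)$, (19) and (20) show that

$$p(s)\le s^{-\beta}\ \text{ on }[t^\kappa,t^{1/2}]\quad\Longrightarrow\quad p(t)\le t^{-2\beta}. \tag{21}$$

Suppose that $p(t)\le t^{-\beta_0}$ on an interval $[t_1,t_1^{1/\kappa}]$ with $t_1$ large. By (21), the right endpoint can be squared repeatedly, so the bound holds for all $t\ge t_1$. Further applications of (21) double the exponent as often as we wish. This gives (3).

Such an interval exists if, for one sufficiently large $S$,

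$$\sup_z\Pr\Big(\sup_{\Box_z}|\phi(S)-\mathbf e|>10^{-4}\Big)\le S^{-\beta_1},\qquad\beta_1=\frac{20d(d+\beta_0+1)}{\kappa}. \tag{22}$$

Indeed, locality and (16), with $\eta=10^{-3}$, then give $p(t)\le Ct^dS^{-\beta_1}+e^{-t^{1/4}}\le t^{-\beta_0}$ for $S^{20d}\le t\le S^{20d/\kappa}$.

It remains to deduce (22) from (2). Consider the second alternative, in which a large $C_0$ forces a large $\tau$. The field $\Phi=e^{-t}\phi/\alpha$ solves $\partial_t\Phi=\nabla^2\Phi-|\phi|^2\Phi$. Hence $|\Phi|\le1$ and

$$|\Phi(\tau/2)-P_{\tau/2}\zeta|\le\int_0^{\tau/2}\alpha^2e^{2s}\,ds\le\alpha,$$

which is much smaller than $m$. Apply Hoeffding's inequality to $P_{\tau/2}\zeta$ on a grid of spacing $cm$ in $B(10\tau)$. Except with probability $\tau^Ce^{-cm^2\tau^{d/2}}\le\tau^{C-cC_0}$, we get $|\phi_\perp|\le10^{-5}\phi_\parallel$ and $\phi_\parallel\ge m\sqrt\alpha/2$ on that ball at time $\tau/2$. Locality and (10) now give (22) with $S=2\tau$, provided $C_0$ is large.

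For $m\ge\frac12$, this covers all $\tau$ above a constant. For the remaining amplitudes, fix a large $S$ at which the uniform solution started from $\alpha\mathbf e$ is within $10^{-5}$ of $\mathbf e$. By (8) and Markov's inequality, the probability in (22) is at most $Ce^S\sqrt{1-m}$. This is small enough when $m\ge m_0$.

Finally, (3) and the Borel–Cantelli lemma give $|\phi(k)-\mathbf e|\le k^{-\gamma}$ on $B(k)$ for all large integers $k$, almost surely. Inequality (8) covers the intermediate times. This proves (I).

### 3.2 Scalar fields

Write $\phi=q(g)$, with $q(g)=\tanh(g/\sqrt2)$. Then (1) becomes

$$\partial_tg=\nabla^2g+\sqrt2\,q(g)\,(1-|\nabla g|^2). \tag{23}$$

Comparison with uniform solutions gives $1-|\phi(s)|\ge(1-\alpha)e^{-2s}$.

**Density of walls: upper bound**

For small $\epsilon>0$, take $S=t^\epsilon$ and $N=\lceil t^{(d-1)/2-(d+1)\epsilon}\rceil$. By (3) and (18), the covering of $U_S$ exists except with probability $e^{-N}$. Let $X$ be its set of centres. Start a solution $\phi^-=q(g)$ at time $S$ from

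$$g=\min\{\operatorname{dist}(x,X)-14S,\ q^{-1}(1-2S^{-\gamma})\}.$$

Then $\phi^-(S)\le\phi(S)$ on $B(t^d)$. By comparison and locality, $\phi(t)\ge\phi^-(t)-Ce^{-t}$ on $\Box_0$.

Apply (A) and (17) with the uniform background that starts from $1-2S^{-\gamma}$. At time $t/2$, they bound $\mathcal E(\phi^-)$ by $Ce^{-t/4}$ plus a function of integral at most $CNS^d$.

As Ilmanen observed [14], the maximum principle preserves $|\nabla g|\le1$ under (23). Thus $|\nabla\phi^-|^2\le\mathcal E(\phi^-)$. By (31) of the Appendix, $\sqrt{t'-s}\,P_{t'-s}\mathcal E(\phi^-(s))$ is then nonincreasing in $s$. Taking $t'=t+1$ gives

$$P_1\mathcal E(\phi^-(t))\le C\sqrt t\,\big(t^{-d/2}NS^d+e^{-t/4}\big)\to0.$$

So $|\phi^-(t)|$ is uniformly close to 1. It is positive at infinity, and hence everywhere. Therefore $\rho(t)\le e^{-N}$.

**Density of walls: lower bound**

Let $L=2\sqrt{dt}$. Require $\zeta_z=-1$ on all cells that meet the shell $\big||x|-L\big|\le20\ln t$. This has probability at least $\exp(-Ct^{(d-1)/2}\ln t)$. At time $2\ln t$, locality and (10) give $1+\phi\le Ct^{-2}$ for $\big||x|-L\big|\le10\ln t$. Also $1-\phi\ge ct^{-4}$ everywhere.

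Count time $s\le t$ from this moment, and put

$$g=\ln\cosh y-\ln t+s/t,\qquad y=|x|-R(s),\qquad R(s)=\sqrt{L^2-2(d-1)s}.$$

The two bounds above give $\phi\le q(g)$ at $s=0$. The left side of (23) minus the right side equals

$$\frac1t+\frac{(d-1)\,y\tanh y}{R|x|}-\frac{1+\sqrt2\,q(g)}{\cosh^2y}.$$

The last numerator is positive only where $g>-2$, and there $\cosh y\ge e^{-3}t$. The expression is therefore nonnegative for large $t$. At $x=0$, $g$ has a conical maximum, which is allowed in a supersolution.

It follows that $\phi(t)<0$ on a sphere inside $B(L)$. At a fixed point at distance $10t$, locality and (3) give $\phi(t)>0$ with conditional probability at least $\frac12$. There is then a zero in $B(10t)$, and every zero carries a core of volume at least $c$. By stationarity,

$$\rho(t)\ge\exp(-Ct^{(d-1)/2}\ln t).$$

This completes the first line of (7).

### 3.3 Vector fields

**Expectation values**

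In this subsection $\|\cdot\|_k$ is the $L^k$ norm over initial conditions, maximized over position. Take the background from $S=t^{1/(100d)}$. By (3) and locality, replacing $\phi(t)$ by $\bar\phi(t)$ changes any moment by less than any power of $t$.

For $s$ comparable with $t$, (15) gives $\|\bar\phi_\perp(s)\|_k\le CS^dt^{-d/4}$. By (11) and (12),

$$\|\bar u(s)\|_k\le CS^{2d}t^{-d/2}+(C/t)\|\bar u(s/2)\|_k .$$

Iterating $d$ times, and using (12) once more, yields

$$\|\phi_\perp\|_k\le Ct^{-d/4+0.01},\qquad\|u\|_k\le Ct^{-d/2+0.02},\qquad\|V\|_k\le Ct^{-1-d/2+0.02}. \tag{24}$$

The transverse field solves the heat equation with source $Z=V\phi_\perp$. This source has mean zero, and $\|Z(s)\|_2\le Cs^{-1-3d/4+0.03}$. By (9), its covariance at distances $\ell\ge12s$ is at most $Ce^{-\ell/12}$. The spatial integral of the absolute covariance is thus at most $Cs^{-2-d/2+0.06}$, and so

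$$\|P_{t-s}Z(s)\|_2\le C(t-s)^{-d/4}s^{-1-d/4+0.03}.$$

In Duhamel's formula, use this estimate before time $t/2$ and the bound on $\|Z\|_2$ afterwards. For large $s\le t/2$ the result is

$$\|\phi_\perp(t)-P_{t-s}\phi_\perp(s)\|_2\le Cs^{-1/3}t^{-d/4}. \tag{25}$$

For fixed $s$, the field $\phi_\perp(s)$ is bounded, centred and $\mathbb Z^d$-stationary, with uncorrelated components. By (9), it is exponentially well approximated by fields of finite range. The central limit theorem for finite-range fields therefore applies to $P_{t-s}\phi_\perp(s)$. The covariance of each component is asymptotically the heat kernel at time $t_1+t_2$, multiplied by

$$\sigma_s^2=\int_{\Box_0}dy\int dy'\,\langle\phi_2(s,y)\phi_2(s,y')\rangle .$$

By (25), $|\sigma_s-\sigma_{s'}|\le Cs^{-1/3}$ for $s'>s$. Hence $\sigma_s$ has a limit $\sigma$. Letting $t\to\infty$ and then $s\to\infty$ proves the gaussian limit in (II).

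To show that $\sigma>0$ we use a Ward identity. Let $\mathcal L_z=\zeta_\parallel\partial_2-\zeta_2\partial_\parallel$ generate rotations of $\zeta_z$. Rotating all the data rotates the solution, so $\sum_z\mathcal L_z\phi_2=\phi_\parallel$. The sum converges absolutely by (8). Integration by parts on each sphere gives

$$\sum_z\langle\phi_2(s,x)\,\xi_z\rangle=\langle\phi_\parallel(s,x)\rangle,\qquad\xi_z=\zeta_{z2}\,\frac{f'(\zeta_{z\parallel})}{f(\zeta_{z\parallel})}. \tag{26}$$

Apply the Cauchy–Schwarz inequality to $\int\phi_2(s)$ and $\sum\xi_z$, both taken over a large cube, and divide by the volume. This gives $\sigma_s^2J\ge\big(\int_{\Box_0}\langle\phi_\parallel(s)\rangle\big)^2$. Hence $\sigma^2\ge1/J$.

**Magnetization**

By (11) and (24), $\langle u\rangle=\frac12\langle|\phi_\perp|^2\rangle+o(t^{-d/2})$. The variance of each of the $n-1$ transverse components is asymptotic to $\sigma^2(8\pi t)^{-d/2}$. Since $\langle\phi_\perp\rangle=0$, this proves (4).

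**Pair correlations**

The transverse part of (5) follows from (25). The longitudinal part is negligible by (24).

For the autocorrelation, let $A_\perp(t,x)=\langle\phi_2(t,x)\zeta_{02}\rangle$. It solves the heat equation with source $j=\langle Z_2\zeta_{02}\rangle$. The variables $\zeta_{z2}$ are orthogonal, so stationarity and Bessel's inequality give $\int j^2dx\le\|Z\|_2^2$. By (9), $j$ is exponentially small beyond distance $5t$. Thus

$$\int|j|\,dx\le Ct^{-1-d/4+0.03},\qquad\sup|j|\le Ct^{-1-3d/4+0.03}.$$

The first bound shows that $\mu=\lim_{t\to\infty}\int A_\perp dx$ exists. Splitting Duhamel's formula at $t/2$ then gives $A_\perp(t,0)=(\mu+o(1))(4\pi t)^{-d/2}$.

The covariance of $u(t,0)$ with $\zeta_{0\parallel}$ is $o(t^{-d/2})$. To see this, use (25) to replace $2u$ by $|P_{t-s}\phi_\perp(s)|^2$, with mean error $(Cs^{-1/3}+o(1))t^{-d/2}$. For fixed $s$, resampling $\zeta_0$ changes $P_{t-s}\phi_\perp(s)$ by only $O(t^{-d/2})$. The longitudinal contribution is therefore $m\langle\phi_\parallel\rangle+o(t^{-d/2})$, and (6) follows.

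If $f\propto e^{b\zeta_\parallel}$, then $\xi_z=b\zeta_{z2}$, and (26) gives $\mu=1/b$. In this case $J=bm$. Setting $\sigma^2$ equal to its lower bound $1/J$ in (6) reproduces the factor $2^{d/2}-\frac12$ found by FBP.

**Density of defects**

For $d\ge3$, take $S=t^\epsilon$ and $N=\lceil t^{d/2-1-(d+1)\epsilon}\rceil$. Except with probability $e^{-N}$, the covering in (18) exists, and then $H\le Ct^{d/2-1-\epsilon}$. By (B) and locality, $\Box_0$ contains no core at time $t$. This proves the last line of (7).

### 3.4 Comparison with the closure: XY model with bias and field

Identify $\mathbb R^2$ with $\mathbb C$, with $\mathbf e=1$, and consider

$$\partial_t\phi=\nabla^2\phi+V\phi-h. \tag{27}$$

We need one more estimate from the Appendix.

**(D)** There is $\delta_0>0$ with the following property. Let $0\le h\le\delta_0$. Let $\phi(0)=\varrho e^{i\theta}$, where $\varrho$ and $\theta$ are smooth with bounded derivatives, $|\theta|\le3\pi$, and $|\nabla\phi|+|V|\le\delta_0$. Then at all times
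$$|\phi|\ge\tfrac12,\qquad |\nabla\phi|^2+|V|\le C\big(h+(1+t)^{-1}\big).$$

**Density of vortices**

Take $h=0$, $S=t^\epsilon$, $\ell=S^2$ and $L=t^{1/2+\epsilon}$. Fix a small $\delta>0$. Let $\Theta(x_1)$ rise smoothly from 0 to $2\pi$ across $|x_1|\le\ell$, with slope $O(1/\ell)$. Writing $x=(x_1,x')$, require that $\zeta_z$ lie within an angle $\delta/4$ of $e^{i\Theta(z_1)}$ on every cell that meets the slab

$$|x_1|\le2\ell,\qquad|x'|\le4L .$$

This has probability at least $\exp(-C\ell L^{d-1})$. Let $\Gamma$ be the boundary of the rectangle $|x_1|\le8L$, $0\le x_2\le8L$, with all other coordinates zero. Its bottom side passes through the centre of the slab, and its other sides stay far from the slab.

Consider points within $2L$ of $\Gamma$ at time $S$. At those in the slab with $|x_1|\le3\ell/2$, locality and a rotated form of (10) give $|\phi-e^{i\Theta}|\le\delta$. At all the others, every cell within distance $5S$ has a symmetric conditional law with mean at least $m$. Section 3.1 therefore gives $|\phi-1|\le\delta$ at all these other points, with conditional probability tending to 1. On this event $\phi(S)$ winds once along $\Gamma$.

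We show that no zero reaches $\Gamma$ before time $t$. Fix $x\in\Gamma$. Within $2L$ of $x$, $\ln\phi(S)$ has a branch with imaginary part bounded by $3\pi$. Its gradient is $O(\sqrt\delta)$, by interpolation. Start a solution $\bar\phi$ from $\exp(\nu\ln\phi(S))$, where $\nu$ is now a spatial cutoff, equal to 1 within $L$ of $x$ and to 0 beyond $3L/2$. Then (D) applies to $\bar\phi$.

Put $w=\phi/\bar\phi$ and $\chi(y)=\exp\big(-\sqrt{1+|y-x|^2/t}\big)$, so that $|\nabla\chi|\le\chi/\sqrt t$. With $s$ counted from $S$, (29) and (30) of the Appendix give

$$\frac d{ds}\int\chi\,\mathcal E(w)\le C\Big(\frac1{1+s}+\frac1t\Big)\int\chi\,\mathcal E(w).$$

Initially $w=1$ within $L$ of $x$. The integral therefore stays below $t^Ce^{-t^\epsilon/2}$ up to time $t$. A zero of $\phi$ at $x$ would contribute at least $c$, so there is none.

The winding number is thus conserved, and the rectangle contains a zero at time $t$. By stationarity, $\rho(t)\ge cL^{-d}\exp(-Ct^{(d-1)/2+(d+1)\epsilon})$. This completes (III).

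**Magnetization in an opposing field**

Take the data of (IV). At $h=0$, (10) and (12) give a deterministic time at which $|\nabla\phi|+V\le\delta_0/2$ everywhere. Until then $\phi_\parallel$ is bounded below by a positive constant. By continuous dependence on $h$, (D) applies from that time when $h$ is small. So there are never any vortices, and the phase $\theta$ is a continuous real function. Its law is symmetric under $\theta\to-\theta$.

Locality also holds for (27), and it extends to $\theta$. Indeed, replacing distant data by $\alpha$ gives another solution bounded away from zero. At the point considered, it is within $Ce^{-t}$ of $\phi$ at all times up to $t$, so the two phases agree to the same accuracy.

Take two points a distance $12t$ apart. Their phases are within $Ce^{-t}$ of two independent symmetric variables. With probability at least $\frac14$, therefore, $|\theta|\le Ce^{-t}$ somewhere on the segment between them. Then $\phi_\parallel\ge0$ on a ball of radius $c$.

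The equilibrium state is $-\varrho_h$, where $\varrho_h>1$ solves $\varrho_h^3-\varrho_h=h$. The maximum principle gives $|\phi|\le\varrho_h$. Since the segment has a neighbourhood of $O(t)$ cells, stationarity yields

$$\int_{\Box_0}\langle\phi_\parallel+\varrho_h\rangle\,dx\ge c/t .$$

This proves (IV).

## 4. Conclusions

Under condition (2), the biased $O(n)$ model orders although its initial state contains arbitrarily large clusters of defects. The closure of FBP correctly describes the spin waves that remain, up to the two amplitudes $\sigma^2$ and $\mu$.

It fails for the density of walls and vortices. In effect it requires an atypical initial state throughout a volume $t^{d/2}$, whereas a thin sheet of area about $t^{(d-1)/2}$ is enough. It also misses the slow relaxation that occurs when an XY system can turn towards an opposing field in either sense.

Several questions are not settled here. We have not treated a weak bias at amplitude of order one, or the case $d=2$, $n\ge3$. The vortex exponent is located only between $(d-2)/2$ and $(d-1)/2$, and for $d=2$ our upper bound on the vortex density is only superpolynomial. For nonzero field we have proved (IV), but not the full asymptotics.

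## 5. Appendix: Deterministic Estimates

Norms here are spatial. The integrals converge because $\phi-\bar\phi$ and its derivatives have gaussian tails.

### 5.1 Relative energy: proof of (A)

Let $a(t)^2=\sup_x(|\nabla\bar\phi|^2+\bar V)$. By (12), $a^2\le\min(C,22\eta/t)$, so $\int_0^ta^2\le C$. Substituting $\phi=\mathsf Mw$ in (1) gives

$$\partial_tw=\nabla^2w+(1-|w|^2)w+F, \tag{28}$$

where

$$F=2\mathsf M^{-1}\nabla\mathsf M\cdot\nabla w-\bar V(1-|w|^2)w+\mathsf Bw,\qquad \mathsf B=\mathsf M^{-1}(\nabla^2-\partial_t)\mathsf M+\bar V .$$

The chain rule gives $|\mathsf B|\le Ca^2$. Since $\mathsf M\mathbf e=\bar\phi$ solves (1), $\mathsf B\mathbf e=0$. Hence

$$|F|\le Ca\sqrt{\mathcal E(w)}+Ca^2|w-\mathbf e|. \tag{29}$$

For $n=2$, $\mathsf M$ is complex multiplication by $\bar\phi$, so $\mathsf B=0$. The last term of (29) is then absent, and the bound holds for any solution with $|\bar\phi|\ge\frac12$.

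With $\mathcal E=\mathcal E(w)$, equation (28) implies

$$\begin{aligned}
\partial_t\mathcal E&=\partial_j(w_t\cdot\partial_jw)-|w_t|^2+F\cdot w_t,\\
w_t\cdot\partial_jw&=\partial_i(\partial_iw\cdot\partial_jw)-\partial_j\mathcal E+F\cdot\partial_jw .
\end{aligned} \tag{30}$$

Let $E=\int\mathcal E$ and $Q=\int|w-\mathbf e|^2$. Then

$$\dot E\le-\tfrac12\|w_t\|_2^2+Ca^2E+Ca^4Q,$$

$$\frac d{dt}\frac Q{4(1+t)}\le\frac{\sqrt Q\,\|w_t\|_2}{2(1+t)}-\frac Q{4(1+t)^2}\le\tfrac14\|w_t\|_2^2 .$$

Since $a^2(1+t)\le C$, we get $\dot H\le Ca^2H$. This proves (A).

### 5.2 Three or more dimensions: proof of (B)

We follow the small-energy argument of [11]. Here $\mathcal E=\mathcal E(\phi)$. Integrate (30), with $F=0$, against the backward heat kernel $G$ centred at $(t',x)$. This gives Struwe's formula

$$\frac d{ds}\int\mathcal EG=-\int|\phi_t+\nabla\ln G\cdot\nabla\phi|^2G+\frac1{2(t'-s)}\int|\nabla\phi|^2G . \tag{31}$$

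Thus $(t'-s)P_{t'-s}\mathcal E(s)$ is nonincreasing in $s$. Applying (A) and (17) at time $t/2$, we find for $t'\in[3t/4,t]$ and $t/2\le s<t'$ that

$$(t'-s)P_{t'-s}\mathcal E(s)\le\varepsilon:=Ct^{1-d/2}H(0)+C\eta .$$

A direct calculation gives $(\partial_t-\nabla^2)\mathcal E\le2V|\nabla\phi|^2-V^2|\phi|^2$. This is at most $64\mathcal E^2$: maximize over $V$ when $|\phi|^2\ge\frac12$, and use $\mathcal E\ge\frac1{16}$ otherwise.

Let $Y$ be the supremum of $(t'-3t/4)\|\mathcal E(t')\|_\infty$ over $t'\in[3t/4,t]$, and suppose that $Y\ge1$. Put $\ell=(t'-3t/4)/(2Y)$. On $[t'-\ell,t']$ we have $\mathcal E\le1/\ell$, so

$$\mathcal E(t')\le e^{64}P_\ell\,\mathcal E(t'-\ell)\le e^{64}\varepsilon/\ell .$$

Hence $Y\le2e^{64}\varepsilon Y$, which is impossible for small $\varepsilon$. So $Y<1$, and $\mathcal E(t)\le4/t$.

The difference $\psi=\phi-\bar\phi$ now satisfies $|\nabla\psi|\le Ct^{-1/2}$ and $\|\psi\|_2^2\le CtH(0)$. The first bound implies $\|\psi\|_\infty^{d+2}t^{d/2}\le C\|\psi\|_2^2$, which completes (B).

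### 5.3 The planar XY model: proof of (C)

Put $\delta=E_0(D^2/r^2+\eta)$. Since $\mathsf B=0$, Section 5.1 gives $E(s)+\int_0^s\|w_t\|_2^2\le CE_0$ for $s\le r^2$.

Choose a smooth weight $\chi$ equal to $|x-x_i|^2$ within distance $r$ of each centre $x_i$. Elsewhere let $r^2\le\chi\le2r^2$. We can arrange that $|\nabla\chi|^2\le C\chi$ and that the second derivatives are bounded by $C$. For $I=\int\chi\mathcal E(w)$, (30) gives

$$\dot I=-\int\chi|w_t|^2+\int\big(\partial_i\partial_j\chi\;\partial_iw\cdot\partial_jw-\mathcal E\,\nabla^2\chi\big)+\int F\cdot(\chi w_t-\nabla\chi\cdot\nabla w).$$

Within distance $r$ of a centre, the middle integrand equals $-(1-|w|^2)^2$. Elsewhere it is at most $C\mathcal E$, and there $\mathcal E\le\chi\mathcal E/r^2$. Therefore

$$\dot I+\tfrac12\int\chi|w_t|^2+\int(1-|w|^2)^2\le C(r^{-2}+a^2)I+Ca\sqrt{E_0I}.$$

We have $I(0)\le D^2E_0$ and $\int_0^{r^2}a\le Cr\sqrt\eta$. Gronwall's lemma for $\sqrt I$ gives $I\le C\delta r^2$, and then

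$$\int_0^{r^2}\!\!\int\big[\chi|w_t|^2+(1-|w|^2)^2\big]\le C\delta r^2. \tag{32}$$

On the set $\{\chi\ge\sqrt\delta\,r^2\}$ we have $w(0)=1$. Integrating $w_t$ in time and using (32) bounds the contribution of this set to $Q$ by $C\sqrt\delta\,r^2$. Its complement has area at most $C\sqrt\delta\,r^2$. Thus $Q\le C\sqrt\delta\,r^2$ up to time $r^2$, which gives the $L^2$ bound in (C).

Choose $s\in[r^2/2,r^2]$ at which $\int(1-|w|^2)^2\le C\delta$ and $\|w_t\|_2^2\le CE_0/r^2$. Since $w$ is Lipschitz, $\big|1-|w|^2\big|\le C\delta^{1/4}$. We can therefore write $w=\varrho e^{i\theta}$ on the whole plane, with $\theta\to0$ at infinity.

Let $\Psi(\theta)=\int_0^\theta|e^{iy}-1|\,dy$. The planar Sobolev inequality gives

$$\|\Psi(\theta)\|_2\le C\|\nabla\Psi(\theta)\|_1\le C\|e^{i\theta}-1\|_2\,\|\nabla\theta\|_2\le C\sqrt{QE_0}.$$

Since $|\theta|\le C|\Psi(\theta)|+C|e^{i\theta}-1|$, we obtain $\|\theta\|_2\le C\delta^{1/4}E_0^{1/2}r$.

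By (28),

$$\nabla\cdot(\varrho^2\nabla\theta)=\operatorname{Im}[w^*(w_t-F)]=:v,\qquad \|v\|_2\le CE_0^{1/2}/r .$$

The local bound for elliptic equations in divergence form [15, Theorem 8.17] gives $\|\theta\|_\infty\le C(\ell^{-1}\|\theta\|_2+\ell\|v\|_2)$ for every $\ell>0$. Optimizing over $\ell$,

$$\|\theta\|_\infty^2\le C\|\theta\|_2\|v\|_2\le C(\delta E_0^4)^{1/4}.$$

This is small by hypothesis, which proves (C).

### 5.4 Vortex-free fields: proof of (D)

Choose $K$ large, and then $t_*\ge2K^5$. Put $\delta_0=1/(10t_*)$ and $\omega(t)=h+(t+t_*)^{-1}$, so that $K^5\omega\le1$. By continuity in time, it suffices to assume

$$|\nabla\theta|^2\le K\omega,\qquad|V|+|\nabla V|\le K^2\omega$$

on $[0,t]$, and to improve both bounds by a factor of 2. The equations are

$$(\partial_t-\nabla^2+2)V=2|\nabla\phi|^2+2V^2+2h\phi_\parallel,$$

$$(\partial_t-\nabla^2)\theta=2\nabla\ln\varrho\cdot\nabla\theta+(h/\varrho)\sin\theta .$$

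The source in the first equation is at most $CK\omega$ in modulus. Since $\omega(s)\le(1+t-s)\omega(t)$, Duhamel's formula gives $|V|+|\nabla V|\le CK\omega$.

In the second equation the maximum principle preserves $|\theta|\le3\pi$, and the source is at most $C\omega$ in modulus. Apply Duhamel's formula over the last $\ell=\min\{t,1/(2\omega(t))\}$ units of time, during which $\omega\le2\omega(t)$. This gives

$$|\nabla\theta(t)|\le\|\nabla P_\ell\,\theta(t-\ell)\|_\infty+C\sqrt\ell\,\omega(t).$$

If $\ell<t$, the first term is at most $C/\sqrt\ell$. If $\ell=t$, then $t\le t_*$, and it is at most $\|\nabla\theta(0)\|_\infty\le t_*^{-1/2}$. In both cases $|\nabla\theta|^2\le C\omega$. The constants $C$ do not depend on $K$, so both bounds improve when $K$ is large. This proves (D).
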